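\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{sclaim}[theorem]{Subclaim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{{\rm cf}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\Then}{{\underline{Then}}}
\newcommand{\cX}{{\mathcal X}}

\title[On unbalanced Erd\H{o}s--Rado relations]
{On unbalanced extensions of the Erd\H{o}s--Rado theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02}
\keywords{Partition relations, Erd\H{o}s--Rado theorem, elementary submodels}

\begin{document}

\begin{abstract}
We prove in ZFC that
$(2^{<\lambda})^+\to(\lambda^2+1,(\lambda+\omega)_k)^2$ for every finite $k$,
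provided that $\lambda$ is regular and $|\alpha|^{\aleph_0}<\lambda$ for all
$\alpha<\lambda$. In particular GCH implies
$\omega_3\to(\omega_2+\omega_1,\omega_2+\omega)^2$, which answers a question
of Erd\H{o}s and Hajnal. We also obtain versions in which $\omega$ is
replaced by a larger ordinal.
\end{abstract}

\maketitle

\section{introduction}

Erd\H{o}s and Rado \cite{ER} proved that for regular $\lambda$, every
coloring of the pairs from $(2^{<\lambda})^+$ with fewer than $\lambda$
colors has a homogeneous set of order type $\lambda+1$. The cardinality of
this set cannot be increased, but its order type sometimes can; see
\cite{HL} for a survey. Among the test cases proposed by Erd\H{o}s and Hajnal
is the question whether GCH implies
\begin{equation}
\label{EH}
\omega_3\to(\omega_2+\omega_1,\omega_2+\omega)^2 .
\end{equation}
It is one of the relations listed in \cite[Problem 1172]{Bl}, and to our
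knowledge it has remained open. We show that the answer is positive.

We use the arrow notation in the following form.

\begin{definition}
\label{arrow}
The relation $\Theta\to(\alpha,(\beta)_k)^2$ says that for every
$c:[\Theta]^2\to\{0,\dots,k\}$ there is a $0$-homogeneous set of order type
$\alpha$, or an $i$-homogeneous set of order type $\beta$ for some $i\geq1$.
A set is \emph{$i$-homogeneous} if all its pairs have color $i$. We write
$\Theta\to(\alpha,\beta)^2$ when $k=1$, and $\Theta\to(\beta)^2_{k+1}$ when
$\alpha=\beta$. To the right of an arrow, all arithmetic is ordinal
arithmetic.
\end{definition}

The closest earlier results are two theorems of Baumgartner, Hajnal and
Todorcevic \cite{BHT}. The two-color case of the first goes back to Shelah
\cite{Sh26}.

\begin{claim}[\cite{BHT}]
\label{bht}
Assume
\begin{enumerate}
\item[(a)] $\lambda=\cf(\lambda)>\aleph_0$
\item[(b)] $2^{|\xi|}<\lambda$
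\item[(c)] $k,n<\omega$
\end{enumerate}
\Then\ $(2^{<\lambda})^+\to(\lambda+\xi)^2_k$ and
$(2^{<\lambda})^+\to(\lambda^{\omega+2}+1,(\lambda+n)_k)^2$.
\end{claim}

Take $\lambda=\omega_2$ and assume GCH. The first relation keeps all the
targets below $\omega_2+\omega_1$. The second allows one long target, but
keeps the others below $\omega_2+\omega$. Thus (\ref{EH}) is the simplest
relation covered by neither. There is little room beyond it: by work of
Prikry \cite{Pr} and Rebholz \cite{Re}, GCH proves neither
$\omega_2\to(\omega_1+\omega)^2_2$ nor $\omega_3\to(\omega_2+\omega_1)^2_2$.
Stronger positive relations are known from hypotheses of large cardinal
strength. Shelah \cite{Sh761} allows infinitely many colors above a strongly
compact cardinal. Foreman and Hajnal \cite{FH} get
$\lambda^+\to(\lambda^2+1,\alpha)^2$ for all $\alpha<\lambda^+$ when
$\lambda=\lambda^{<\lambda}$ carries a $\lambda$-complete $\lambda$-dense
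ideal.

Here we assume only cardinal arithmetic. The main result, Claim \ref{main},
has $\lambda^2+1$ as its first target and $\lambda+\omega$ as the others.
Claims \ref{two} and \ref{many} replace $\omega$ by a larger ordinal, at the
cost of a shorter first target.

The method comes from the bound of Garti and Shelah \cite{GS} on the depth of
an ultraproduct of Boolean algebras. The ordinals which behave like a fixed
large ordinal over a small set $u$ form a set $S_u$, and these sets generate
a complete filter. A requirement imposed from below belongs to the filter. If
a requirement imposed from above defines a positive set, then a single point
meets both. In \cite{GS} there is one requirement from above. We need to meet
fewer than $\lambda$ of them at once, and the main new step, Subclaim
\ref{tree}, derives this from the absence of homogeneous sets of type
$\lambda+\omega$.

Some other ingredients are borrowed as well. Ideals indexed by colors, with a
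maximal choice of the index, are used in \cite{BHT}, and our proof of Claim
\ref{many} modifies the proof given there for the first relation in Claim
\ref{bht}. Passing to a set on which no further color can be omitted is as in
\cite{Sh761}. None of the results quoted above is needed in the proofs.

\section{Lengthening the first target}

\begin{notation}
\label{not}
\begin{enumerate}
\item[(a)] $\lambda$ is regular and uncountable, and $\mu=2^{<\lambda}$, so
$\mu^{<\lambda}=\mu$. A set is \emph{small} if its cardinality is less than
$\lambda$. \emph{Bounded} means bounded in $\mu^+$.
\item[(b)] $c:[\mu^+]^2\to\{0,\dots,k\}$ is a coloring, with $k$ finite. Put
$N_i(\beta)=\{\alpha\in\mu^+\setminus\{\beta\}:c(\alpha,\beta)=i\}$. For a
set $t\subseteq\mu^+$ put $N_i[t]=\bigcap_{\beta\in t}N_i(\beta)$, with
$N_i[\emptyset]=\mu^+$.
\item[(c)] A \emph{filter} is a proper $\lambda$-complete filter on $\mu^+$.
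A set is \emph{$G$-null} if its complement is in $G$, and
\emph{$G$-positive} otherwise. If $Z$ is $G$-positive, $G+Z$ is the filter
generated by $G$ and $Z$.
\item[(d)] $I$ always denotes a proper $\mu^+$-complete ideal on $\mu^+$
which contains the bounded sets.
\item[(e)] For a set $K$ of colors, $J_K$ consists of the unions of fewer
than $\lambda$ subsets of $\mu^+$, each of which has, for some $i\in K$, no
$i$-homogeneous subset of size $\lambda$. So $J_\emptyset=\{\emptyset\}$. We
write $J_i$ for $J_{\{i\}}$.
\item[(f)] Fix a large regular $\chi$. A \emph{model} is an elementary
submodel $M$ of $({\mathcal H}(\chi),\in)$ such that $|M|=\mu$,
$\mu+1\subseteq M$, $c\in M$, and every small subset of $M$ belongs to $M$.
Then $M\cap\mu^+$ is an ordinal. By (a), every member of
${\mathcal H}(\chi)$ belongs to some model.
\end{enumerate}
\end{notation}

\begin{claim}
\label{main}
Assume
\begin{enumerate}
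\item[(a)] $\lambda=\cf(\lambda)>\aleph_0$
\item[(b)] $|\alpha|^{\aleph_0}<\lambda$ for every $\alpha<\lambda$
\item[(c)] $k<\omega$
\end{enumerate}
\Then\ $(2^{<\lambda})^+\to(\lambda^2+1,(\lambda+\omega)_k)^2$.
\end{claim}

\begin{conclusion}
\label{conc}
Assume
\begin{enumerate}
\item[(a)] $2^{\aleph_0}=\aleph_1$
\item[(b)] $2^{\aleph_1}=\aleph_2$
\end{enumerate}
\Then\ $\omega_3\to(\omega_2^2+1,(\omega_2+\omega)_k)^2$ for every finite
$k$. In particular, (\ref{EH}) holds.
\end{conclusion}

\begin{proof}
By (a) we have $\aleph_1^{\aleph_0}=\aleph_1$, so Claim \ref{main} applies to
$\lambda=\omega_2$. By (b), $(2^{<\omega_2})^+=\omega_3$. Finally,
$\omega_2+\omega_1<\omega_2^2$.
\end{proof}

\begin{remark}
Assumption (b) of Claim \ref{main} cannot be dropped, as Prikry's result for
$\lambda=\omega_1$ shows. Under GCH it holds for every regular uncountable
$\lambda$ which is not the successor of a cardinal of cofinality $\omega$.
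\end{remark}

\begin{proof}[Proof of Claim \ref{main}]
Let $c$ be given, and suppose that
\begin{enumerate}
\item[(H1)] there is no $i$-homogeneous set of type $\lambda+\omega$ with
$i\geq1$.
\end{enumerate}
Choose an unbounded set on which $c$ takes as few values as possible, and
identify it with $\mu^+$. We get a set $\Sigma$ of colors such that
\begin{enumerate}
\item[(H2)] the range of $c$ on the pairs from any unbounded set is exactly
$\Sigma$.
\end{enumerate}

A \emph{block} is a triple $b=(\eta,\gamma,G)$ such that
$\eta\leq\gamma<\mu^+$, $G$ is a filter, and
$$
\eta\in G,\qquad N_0(\gamma)\in G,\qquad
N_0(\alpha)\in G\ \text{ for every }\alpha\in N_0(\gamma)\cap\eta .
$$
The block \emph{lies in} $X$ if $\gamma\in X$ and $X\in G$. Put
$$
T(b)=\{\beta<\mu^+:\beta>\gamma\text{ and }N_0(\beta)\in G\}.
$$
Replacing $G$ by a larger filter gives again a block.

Each block will supply $\lambda$ points of the homogeneous set. Suppose that
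$\tau<\lambda$, that the block $b_x=(\eta_x,\gamma_x,G_x)$ lies in $W_x$ for
$x<\tau$, and that $W_y\subseteq T(b_x)$ for $x<y<\tau$. Note that
$\eta_x\leq\gamma_x<\min W_y<\eta_y$ for $x<y$. Call
$\langle A_x:x<\tau\rangle$ an \emph{approximation} if each $A_x$ is a small
subset of $W_x\cap\eta_x$, the set $\bigcup_xA_x$ is $0$-homogeneous, and
$A_x\subseteq N_0(\gamma_y)$ whenever $x\leq y<\tau$. We have:
\begin{enumerate}
\item[(A)] Given an approximation and $x<\tau$, the set of those
$\alpha\notin A_x$ whose addition to $A_x$ gives an approximation belongs to
$G_x$.
\end{enumerate}
Indeed, $G_x$ contains $W_x\cap\eta_x$ and $N_0(\gamma_x)$. If $y>x$ and
$\beta\in A_y\cup\{\gamma_y\}$, then $N_0(\beta)\in G_x$ because
$\beta\in T(b_x)$. If $y\leq x$ and $\beta\in A_y$, then $N_0(\beta)\in G_x$
because $\beta\in N_0(\gamma_x)\cap\eta_x$. These are fewer than $\lambda$
sets, and every $\alpha$ in their intersection is as required.

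Fix a model $M$, and let $\delta=M\cap\mu^+$ and
$\cX=\{X\in M:\delta\in X\subseteq\mu^+\}$. We also have:
\begin{enumerate}
\item[(B)] For every $X\in\cX$ there is a block $b\in M$ which lies in $X$
and satisfies $\delta\in T(b)$.
\end{enumerate}
To see this, consider the sets which can be covered by a bounded set together
with at most $\mu$ sets $T(b)$, where each $b$ lies in $X$. If $X$ is not
among them, they form an ideal $I$ as in Notation \ref{not}(d). But then
Subclaim \ref{blocks} below gives a block $b$ lying in $X$ with
$T(b)\notin I$, which is absurd. So there are $\zeta<\mu^+$ and a family $B$
of at most $\mu$ blocks lying in $X$ such that
$X\subseteq\zeta\cup\bigcup_{b\in B}T(b)$. We may take $\zeta,B\in M$. Then
$\zeta<\delta$ and $B\subseteq M$, and (B) follows.

The rest of the construction uses only (A) and (B). It has $\lambda$ stages.
Before stage $\epsilon$ we have blocks $b_x\in M$ lying in sets $W_x$, for
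$x<\epsilon$, and an approximation $\langle A_x:x<\epsilon\rangle$. We keep
$\delta\in T(b_x)$ and $A_x\subseteq N_0(\delta)$. Define
$$
W_\epsilon=\bigcap_{x<\epsilon}\bigl(T(b_x)\cap N_0[A_x]\bigr),
\qquad W_0=\mu^+ .
$$
The parameters form a small subset of $M$, so $W_\epsilon\in\cX$. Choose
$b_\epsilon$ for $W_\epsilon$ by (B), and set $A_\epsilon=\emptyset$. Since
$\gamma_\epsilon\in W_\epsilon$, the sequence
$\langle A_x:x\leq\epsilon\rangle$ is an approximation. Now, for each
$x\leq\epsilon$ in turn, add a new point to $A_x$ by (A). As
$N_0(\delta)\in G_x$, we can take it from $N_0(\delta)$. At limits take
unions; the sets stay small because $\lambda$ is regular.

At the end each $A_x$, for $x<\lambda$, has cardinality $\lambda$, and $A_x$
lies below $A_y$ when $x<y$. Hence $\bigcup_{x<\lambda}A_x\cup\{\delta\}$ is
$0$-homogeneous and has order type at least $\lambda^2+1$.
\end{proof}

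It remains to produce blocks. We begin with the filters of \cite{GS}. The
first subclaim holds for every coloring.

\begin{sclaim}
\label{types}
Let $M$ be a model, $X\in M$ an unbounded subset of $\mu^+$, and
$\eta=M\cap\mu^+$. For $\gamma\in X\setminus\eta$ and small $u\subseteq\eta$
put
$$
S^\gamma_u=\{\alpha\in X\cap\eta:u\subseteq\alpha\text{ and }
c(x,\alpha)=c(x,\gamma)\text{ for all }x\in u\}.
$$
\Then
\begin{enumerate}
\item[(a)] there are at most $\mu$ sets of this form, and for each $\gamma$
the sets $S^\gamma_u$ generate a filter $F_\gamma$;
\item[(b)] if $G\supseteq F_\gamma$ is a filter and $N_i(\gamma)\in G$, then
every member of $J_i$ is $G$-null;
\item[(c)] if $G\supseteq F_\gamma$ is a filter and $N_0(\gamma)\in G$, then
$(\eta,\gamma,G)$ is a block lying in $X$.
\end{enumerate}
\end{sclaim}

\begin{proof}
(a) The set $S^\gamma_u$ is determined by the function $x\mapsto c(x,\gamma)$
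on $u$, which belongs to $M$. This gives the bound $\mu$. The ordinal
$\gamma$ meets every requirement in the definition except being below $\eta$,
so $S^\gamma_u\neq\emptyset$ by elementarity. An intersection of fewer than
$\lambda$ sets $S^\gamma_{u_j}$ equals $S^\gamma_u$ for $u=\bigcup_ju_j$.

(b) Let $Z$ be $G$-positive. For $\epsilon<\lambda$ choose recursively
$$
\alpha_\epsilon\in Z\cap N_i(\gamma)\cap
S^\gamma_{\{\alpha_\zeta:\zeta<\epsilon\}} .
$$
These points form an $i$-homogeneous subset of $Z$ of size $\lambda$. So a
set without such a subset is $G$-null, and (b) follows by
$\lambda$-completeness.

(c) We have $X\cap\eta=S^\gamma_\emptyset$, and
$S^\gamma_{\{\alpha\}}\subseteq N_0(\alpha)$ for
$\alpha\in N_0(\gamma)\cap\eta$.
\end{proof}

In the next two subclaims we keep the assumptions of Claim \ref{main},
together with (H1) and (H2).

\begin{sclaim}
\label{tree}
Assume
\begin{enumerate}
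\item[(a)] $\eta<\mu^+$, $G$ is a filter and $\eta\in G$
\item[(b)] $X\subseteq\mu^+\setminus\eta$ and $X\notin I$
\item[(c)] $K\subseteq\Sigma$, and every member of $J_K$ is $G$-null
\item[(d)] $N_i(\beta)$ is $G$-null whenever $\beta\in X$ and $i\notin K$
\end{enumerate}
\Then\ there is $X'\subseteq X$ such that $X'\notin I$ and $N_0[t]$ is
$G$-positive for every small $t\subseteq X'$.
\end{sclaim}

\begin{proof}
For $Y\notin I$ put
$$
Y^\circ=\{x\in Y:Y\cap N_i(x)\notin I\text{ for every }i\in\Sigma\}.
$$
We check first that $Y\setminus Y^\circ\in I$. Otherwise, for some
$i\in\Sigma$, the set $E=\{x\in Y:Y\cap N_i(x)\in I\}$ is not in $I$. By
$\mu^+$-completeness we can choose an increasing sequence
$\langle x_\epsilon:\epsilon<\mu^+\rangle$ in $E$ with
$x_\epsilon\notin\bigcup_{\zeta<\epsilon}N_i(x_\zeta)$. It omits the color
$i$, contrary to (H2). In particular $Y^\circ\notin I$.

Suppose that there is no $X'$ as required. We build a tree of finite
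sequences, and attach to each node $p$ a set $X_p\subseteq X$ with
$X_p\notin I$. Let $X_{\langle\rangle}=X$. Given $X_p$, choose a small
$t_p\subseteq X_p^\circ$ such that $N_0[t_p]$ is $G$-null. The immediate
successors of $p$ are the sequences $q=p^\frown\langle(x,i)\rangle$ with
$x\in t_p$ and $i\in K\setminus\{0\}$, and for such $q$ we let
$X_q=X_p\cap N_i(x)$. Since $\lambda$ is regular and uncountable, the tree is
small, and so is $u=\bigcup_pt_p$.

The following sets are $G$-null:
\begin{enumerate}
\item[(i)] $N_0[t_p]$, for every node $p$;
\item[(ii)] $N_i(x)$, for $x\in u$ and $i\notin K$;
\item[(iii)] $N_i[s]\cap\eta$, for $i\in K\setminus\{0\}$ and every countably
infinite $i$-homogeneous $s\subseteq u$.
\end{enumerate}
For (iii), note that $s$ lies above $N_i[s]\cap\eta$. By (H1) the latter set
has no $i$-homogeneous subset of size $\lambda$, so it belongs to $J_K$.

As $|u|^{\aleph_0}<\lambda$, we have listed fewer than $\lambda$ sets. Choose
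$\alpha<\eta$ outside all of them. By (i) and (ii), for every node $p$ there
is $x\in t_p$ with $c(\alpha,x)\in K\setminus\{0\}$. So the tree has a branch
$\langle(x_n,i_n):n<\omega\rangle$ with $i_n=c(\alpha,x_n)$ for all $n$. For
$n<m$ we have $x_m\in N_{i_n}(x_n)$. Some color $i$ occurs infinitely often
among the $i_n$. Then $s=\{x_n:i_n=i\}$ is infinite and $i$-homogeneous, and
$\alpha\in N_i[s]\cap\eta$. This contradicts the choice of $\alpha$.
\end{proof}

\begin{sclaim}
\label{blocks}
If $X\notin I$, then some block $b$ lying in $X$ has $T(b)\notin I$.
\end{sclaim}

\begin{proof}
Take a model containing $X$, and let $\eta$, $S^\gamma_u$ and $F_\gamma$ be
as in Subclaim \ref{types}. For $\gamma\in X\setminus\eta$ choose a maximal
set $K_\gamma$ of colors such that no $S^\gamma_u$ belongs to $J_{K_\gamma}$.
This is possible, as the empty set of colors has this property. For
$i\in K_\gamma$ the set $X\cap\eta$ has an $i$-homogeneous subset of size
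$\lambda$, so $K_\gamma\subseteq\Sigma$. Let $G_\gamma$ be the filter
generated by $F_\gamma$ and the complements of the members of $J_{K_\gamma}$.
Put
$$
L_\gamma=\{i\leq k:N_i(\gamma)\text{ is }G_\gamma\text{-null}\}.
$$
If $i\notin L_\gamma$, then by Subclaim \ref{types}(b) all members of
$J_{K_\gamma\cup\{i\}}$ are null for $G_\gamma+N_i(\gamma)$. Hence no
$S^\gamma_u$ is among them, and $i\in K_\gamma$ by maximality. Thus every
color outside $K_\gamma$ is in $L_\gamma$.

Choose a set $Y_\gamma$ of the form $S^\gamma_u$ such that
$Y_\gamma\cap N_i(\gamma)\in J_{K_\gamma}$ for all $i\in L_\gamma$. There are
at most $\mu$ possible triples $(K_\gamma,L_\gamma,Y_\gamma)$. So the triple
has a constant value $(K,L,Y)$ on some $X_1\subseteq X\setminus\eta$ with
$X_1\notin I$. Fix $\gamma\in X_1$. For every $\beta\in X_1$ and $i\in L$ we
have $Y\cap N_i(\beta)\in J_K$. Since $Y\in G_\gamma$, it follows that
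\begin{equation}
\label{null}
N_i(\beta)\text{ is }G_\gamma\text{-null for all }\beta\in X_1
\text{ and }i\in L .
\end{equation}
Therefore Subclaim \ref{tree} applies to $G_\gamma$, $X_1$ and $K$. In
particular $N_0(\beta)$ is $G_\gamma$-positive for some $\beta\in X_1$. By
(\ref{null}) we get $0\notin L$, which means that $N_0(\gamma)$ is
$G_\gamma$-positive.

Apply Subclaim \ref{tree} once more, to $G_\gamma+N_0(\gamma)$,
$X_1\setminus(\gamma+1)$ and $K$, and let $X'$ be the resulting set. A union
of fewer than $\lambda$ small subsets of $X'$ is small. Hence
$G_\gamma+N_0(\gamma)$ and the sets $N_0[t]$, for small $t\subseteq X'$,
generate a filter $G$. By Subclaim \ref{types}(c), $b=(\eta,\gamma,G)$ is a
block lying in $X$. Finally $X'\subseteq T(b)$, so $T(b)\notin I$.
\end{proof}

This completes the proof of Claim \ref{main}. The tree in Subclaim \ref{tree}
stops at height $\omega$, because the intersection of the sets $X_p$ along a
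branch may belong to $I$. With two colors we can pass limit levels by working
inside $N_1(\delta)$, and still reach every ordinal below $\lambda^2$.

\begin{claim}
\label{two}
Assume
\begin{enumerate}
\item[(a)] $\lambda=\cf(\lambda)$, $\omega\leq\xi<\lambda$ and $\nu<\lambda$
\item[(b)] $|\alpha|^{|\xi|}<\lambda$ for every $\alpha<\lambda$
\end{enumerate}
\Then\ $(2^{<\lambda})^+\to(\lambda\cdot\nu,\lambda+\xi)^2$.
\end{claim}

\begin{proof}
Let $c:[\mu^+]^2\to\{0,1\}$. We may suppose that there is no $1$-homogeneous
set of type $\lambda+\xi$ and no unbounded $0$-homogeneous set. Then:
\begin{enumerate}
\item[(C)] If $M$ is a model, $\eta=M\cap\mu^+$, $Y\in M$ is a subset of
$\mu^+$ and $\gamma\in Y\setminus\eta$, then
$N_1(\gamma)\cap Y\cap\eta\neq\emptyset$.
\end{enumerate}
Otherwise, for every $\zeta<\eta$ there is $\beta\in Y\setminus\zeta$ with
$N_1(\beta)\cap Y\cap\zeta=\emptyset$, namely $\gamma$. By elementarity this
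holds for every $\zeta<\mu^+$, and a recursion gives an unbounded
$0$-homogeneous subset of $Y$.

Call a block $(\eta,\gamma,G)$ \emph{clean} if every member of $J_1$ is
$G$-null. We show that a clean block lies in every unbounded set $X$. Take a
model containing $X$ and use the notation of Subclaim \ref{types}. By (C),
$N_1(\gamma)$ is $F_\gamma$-positive for every $\gamma\in X\setminus\eta$. So
no $S^\gamma_u$ is in $J_1$, by Subclaim \ref{types}(b). In particular, every
unbounded set has a $1$-homogeneous subset of size $\lambda$.

Let $G_\gamma$ be the filter generated by $F_\gamma$ and the complements of
the members of $J_1$. If $N_0(\gamma)$ is $G_\gamma$-positive for some
$\gamma$, then $(\eta,\gamma,G_\gamma+N_0(\gamma))$ is a clean block lying in
$X$. If not, then by counting there are a single set $Y$ of the form
$S^\gamma_u$ and an unbounded $X_1\subseteq X\setminus\eta$ such that
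$Y\cap N_0(\beta)\in J_1$ for all $\beta\in X_1$. Take a $1$-homogeneous
$s\subseteq X_1$ of type $\xi$. Then $Y\cap N_1[s]\notin J_1$, which yields a
$1$-homogeneous set of type $\lambda+\xi$, a contradiction.

Now fix $M$, $\delta$ and $\cX$ as in the proof of Claim \ref{main}, and put
$D=N_1(\delta)\cap\delta$.

\medskip\noindent
\emph{Case 1: for some $X_*\in\cX$, no clean block lies in $X_*\cap D$.}

We verify (B), which gives a $0$-homogeneous set of type $\lambda^2+1$ as
before. Let $X\in\cX$; we may assume $X\subseteq X_*$. Let $X'$ be the set of
second coordinates of clean blocks lying in $X$. No clean block lies in
$X\setminus X'$, so this set is bounded. It belongs to $M$, hence $X'\in\cX$.
By (C) there is $\gamma\in X'\cap D$. Choose in $M$ a clean block
$b=(\eta,\gamma,G)$ lying in $X$. If $N_1(\delta)$ were $G$-positive, the
clean block $(\eta,\gamma,G+N_1(\delta))$ would lie in $X_*\cap D$. So
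$N_0(\delta)\in G$, that is, $\delta\in T(b)$.

\medskip\noindent
\emph{Case 2: for every $X\in\cX$, a clean block lies in $X\cap D$.}

We first prove:
\begin{enumerate}
\item[(D)] If $(\eta,\gamma,G)$ is clean and $\gamma<\delta$, then there is
$X'\in\cX$ with $\min X'>\gamma$ such that $N_0[t]$ is $G$-positive for every
small $t\subseteq X'\cap D$.
\end{enumerate}
Suppose not. For a sequence $a$ of members of $D$ of length less than $\xi$,
let $X_a$ consist of the members of $N_1[\ran(a)]$ which lie above $\gamma$
and above all terms of $a$. Then $X_a\in\cX$, so there is a small
$t_a\subseteq X_a\cap D$ such that $N_0[t_a]$ is $G$-null.

Consider the tree of all sequences $a$ of length at most $\xi$ which satisfy
$a(\epsilon)\in t_{a\restriction\epsilon}$ throughout their domain. Each node
is increasing and has $1$-homogeneous range. Every level is small, by
induction: use regularity at successors, and regularity together with (b) at
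limits. So the tree is small. If a node $a$ has length $\xi$, then
$N_1[\ran(a)]\cap\eta$ is in $J_1$, and is therefore $G$-null. Choose
$\alpha<\eta$ outside these sets, and outside $N_0[t_a]$ for all shorter
nodes $a$. For each shorter node $a$ the set $t_a$ meets $N_1(\alpha)$, so we
can build a node of length $\xi$ inside $N_1(\alpha)$. This contradicts the
choice of $\alpha$, and proves (D).

Now define a decreasing sequence $\langle X_x:x\leq\nu\rangle$ in $\cX$,
starting with $\mu^+$ and taking intersections at limits. Given $X_x$, choose
a clean block lying in $X_x\cap D$, take $X'$ from (D), and let
$X_{x+1}=X_x\cap X'$. By (D) we can enlarge the filter of this block to get a
block $b_x$ with $X_{x+1}\cap D\subseteq T(b_x)$. So (A) applies, with
$\tau=\nu$ and $W_x=X_x\cap D$. Start with the empty approximation, and in
each of $\lambda$ rounds add one point to every $A_x$. The union is
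$0$-homogeneous and has order type at least $\lambda\cdot\nu$.
\end{proof}

If the first target is below $\lambda\cdot2$, we can have both a long tail
$\xi$ and any finite number of colors. We follow the scheme of \cite{BHT}
with two changes. The color $0$ is placed innermost, and we count only those
subsets which the argument needs.

\begin{claim}
\label{many}
Assume
\begin{enumerate}
\item[(a)] $\lambda=\cf(\lambda)$ and $\omega\leq\xi\leq\nu<\lambda$
\item[(b)] $|\nu|^{|\xi|}<\lambda$
\item[(c)] $k<\omega$
\end{enumerate}
\Then\ $(2^{<\lambda})^+\to(\lambda+\nu,(\lambda+\xi)_k)^2$.
\end{claim}

\begin{proof}
Given $c$, fix $M$, $\delta$ and $\cX$ as in the proof of Claim \ref{main}.
Put $\xi_0=\nu$, and $\xi_i=\xi$ for $i\geq1$. A \emph{word} is a sequence of
distinct colors. A \emph{$\langle\rangle$-set} is a singleton. A
\emph{$w^\frown i$-set} is the union of a sequence of $w$-sets of length
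$\xi_i$, each lying above the earlier ones, such that every pair taken from
two different terms has color $i$. Let $H_w$ be the $\lambda$-complete,
possibly improper, ideal generated by $J_{\ran(w)}$ and the sets which
contain no $w$-set. Then $H_w\in M$. Call $w$ \emph{available} if
$X\cap\delta\notin H_w$ for all $X\in\cX$. The empty word is available. We
have:
\begin{enumerate}
\item[(E)] If $i\notin\ran(w)$ and $X\cap N_i(\delta)\cap\delta\notin H_w$
for all $X\in\cX$, then $w^\frown i$ is available.
\end{enumerate}
Indeed, these sets and the complements of the members of $H_w$ generate a
filter $G$. By Subclaim \ref{types}(b), with $\gamma=\eta=\delta$, the
members of $J_i$ are $G$-null. Every $G$-positive $Z$ contains a
$w^\frown i$-set, built as follows. If $A\subseteq N_i(\delta)\cap\delta$ is
the union of the $w$-sets chosen so far, then
$X=\{\beta\in N_i[A]:A\subseteq\beta\}$ is in $\cX$, and we choose the next
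$w$-set inside $Z\cap X\cap N_i(\delta)\cap\delta\notin H_w$. Thus all
members of $H_{w^\frown i}$ are $G$-null, which proves (E).

If $\langle0\rangle$ is not available, (E) gives $X\in\cX$ with
$X\cap N_0(\delta)\cap\delta=\emptyset$. Then the set
$\{\beta\in X:X\cap N_0(\beta)\cap\beta=\emptyset\}$ belongs to $\cX$ and
omits the color $0$, so no available word contains $0$. In either case there
is an available word $w$ such that no word $w^\frown i$ is available, and $0$
occurs in $w$ in the first place or not at all.

By (E) there is $X\in\cX$ such that the set
$$
X'=\{\beta\in X:X\cap N_i(\beta)\cap\beta\in H_w
\text{ for every }i\notin\ran(w)\}
$$
contains $\delta$, and so belongs to $\cX$. By elementarity choose
$\eta<\delta$ with $X\cap\eta\notin H_w$. Since $X'\setminus\eta\in\cX$, it
contains a $w$-set $A$, and $|A|\leq|\nu|$. Hence
$$
Z=\{\alpha\in X\cap\eta:c(\alpha,\beta)\in\ran(w)
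\text{ for all }\beta\in A\}\notin H_w .
$$

For every $\alpha\in Z$ there are $i\in\ran(w)$ and an $i$-homogeneous
$s\subseteq A\cap N_i(\alpha)$ of type $\xi_i$. To find them, write
$w=v^\frown i$. If each of the $v$-sets which make up $A$ meets
$N_i(\alpha)$, choose one such point from each. Otherwise pass to a $v$-set
which misses $N_i(\alpha)$, and repeat. The process stops before the word is
exhausted, since the color of the last remaining point with $\alpha$ belongs
to $\ran(w)$.

If $i=0$, then $s$ is one of the $\langle0\rangle$-sets from which $A$ was
built. If $i\geq1$, then $|s|=|\xi|$. So there are at most
$|\nu|^{|\xi|}<\lambda$ possible pairs $(i,s)$, and for one of them
$Z\cap N_i[s]\notin H_w$. As $J_i\subseteq H_w$, this set has an
$i$-homogeneous subset of type $\lambda$. Adding $s$ to it, we get an
$i$-homogeneous set of type $\lambda+\xi_i$.
\end{proof}

\begin{remark}
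\begin{enumerate}
\item Under GCH, Claim \ref{two} gives $\omega_3\to(\alpha,\omega_2+\xi)^2$
for all $\alpha<\omega_2^2$ and $\xi<\omega_1$. By the negative result quoted
in the introduction, the bound on $\xi$ cannot be improved from GCH alone.
\item We do not know whether $\lambda^2+1$ in Claim \ref{main} can be raised
to $\lambda^{\omega+2}+1$, as it can for finite tails, or even to
$\lambda^2\cdot2$. Nor do we know whether $\lambda\cdot\nu$ in Claim
\ref{two} can be replaced by $\lambda^2$.
\end{enumerate}
\end{remark}

\end{document}
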